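\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\title{The Geometry of Scheduling in One Sweep}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the general scheduling problem, $n$ jobs with release times and sizes share one preemptive machine. Each job pays its own nondecreasing function of its completion time, and the total payment is to be minimized. Bansal and Pruhs gave a randomized polynomial-time $O(\log\log nP)$-approximation, where $P$ is the largest size.

We give a short, elementary proof of their theorem. From a solution of the knapsack cover LP we draw $O(\log nP)$ possible deadline extensions per job, and view them as horizontal segments. Any set of segments that meets every long run of vertically consecutive ones gives a feasible schedule. We take a uniform sample and add the cheapest segment of each run that it misses. A left-to-right sweep bounds the cost. The proof does not split the constraints into cases and uses no theorem on geometric set cover.

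Iterating the sampling step also recovers the later $O(\log\log P)$ bound, and the $O(1)$ bound for identical release times.
\end{abstract}

\section{Introduction}

This paper is about the following problem of Bansal and Pruhs~\cite{BP10}.

\medskip
{\em General Scheduling Problem (GSP):}
There are $n$ jobs. Job $j$ has an integer release time $r_j$, a positive integer size $p_j$, and a nondecreasing integer-valued cost function $f_j$ with $f_j(r_j)=0$. One machine processes the jobs in unit time slots, with preemption, and no job may run before its release. The goal is to minimize $\sum_j f_j(C_j)$, where $C_j$ is the time at which $j$ finishes.

\medskip
Weighted flow time, flow time squared and weighted tardiness are all special cases. Let $\OPT$ be the optimal cost, $P$ the largest size, and $W$ the largest increase of any $f_j$ in one time step. For a set $A$ of jobs, $p(A)$ is its total size. We assume that the times at which $f_j$ crosses a power of two can be found in polynomial time. The reduction in~\cite{BP10} uses the same information, and binary search supplies it whenever $f_j$ can be evaluated.

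\subsection{Our Results}

We give a new proof of the main theorem of~\cite{BP10}.

\begin{thm}\label{main}
There is a randomized algorithm for GSP that returns a schedule of expected cost $O(\log\log nP)\cdot\OPT$, in expected time polynomial in $n$, $\log P$ and $\log W$.
\end{thm}

As usual, cutting off long runs and keeping the best of several runs gives the same ratio with high probability in worst-case polynomial time. The proof passes through one auxiliary problem, which has no capacities and no demands.

\medskip
{\em Definition of the Window Problem:}
We are given a positive integer $k$, a linearly ordered finite set $U$ of {\em segments}, and $L$ subsets of $U$ called {\em layers}. Each segment $u$ has a half-open time interval and a cost $c(u)\ge0$. Different segments may have the same interval.

Let $V\subseteq U$. Given a layer and a time $t$, write down in order the segments of $V$ that lie in this layer and contain $t$. Any sequence obtained in this way is a {\em list} of $V$. A set of $k$ consecutive entries of such a list is a {\em $k$-window} of $V$. The task is to find a {\em hitting set}, that is, a set $H\subseteq U$ meeting every $k$-window of $U$, of small total cost $c(H)$.

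\medskip
If the segments of a layer are drawn horizontally, one above another, then a window is a set of $k$ of them cut out by a vertical stroke. In our instances a segment is a possible extension of a job's deadline, and both $k$ and $L$ are $O(\log nP)$.

Two observations carry the proof. First, a hitting set postpones enough jobs above every size threshold at once, so one summation verifies feasibility (Lemma~\ref{feasible}). Second, the cheapest segments of {\em all} the windows, counted with repetition, cost at most $2kL\,c(U)$ (Lemma~\ref{sweep}). Since $2kL$ is only polylogarithmic, we can afford to repair each window missed by a random sample separately.

\subsection{Identical Release Times}

For identical release times, \cite{BP10} obtains a $16$-approximation from a different algorithm, that of Bar-Noy et al.~\cite{BBF}. The constant was later improved to $4+\epsilon$~\cite{CMSV}. Here this case is the window problem with one layer, and Section~\ref{sec:iterate} derives an $O(1)$ ratio for it. We do not optimize constants.

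\subsection{Related Results}

The proof in~\cite{BP10} reduces GSP to a capacitated covering problem and, following~\cite{CGK}, divides the constraints into heavy and light ones. The heavy constraints become a cover by three-dimensional boxes, which is handled by Davenport--Schinzel sequences and Varadarajan's quasi-uniform sampling theorem~\cite{V10}. The light ones become multi-cover problems, which are reduced to set cover and solved by local ratio.

The journal version~\cite{BP14} improves the ratio to $O(\log\log P)$, which to our knowledge is still the best in polynomial time. The shortest earlier route to either bound that we know combines three general theorems: the reduction of~\cite{CGK}, the quasi-uniform sampling theorem of Chan, Grant, K\"onemann and Sharpe~\cite{CGKS}, and its extension to multi-cover~\cite{BP12}. In quasi-polynomial time, a $(2+\epsilon)$-approximation is known for quasi-polynomially bounded sizes~\cite{ARW}. The only outside results used in the present paper are the ellipsoid method and the Chernoff--Hoeffding bounds.

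Several of our ideas are borrowed. The LP is a form of the one in~\cite{BP10}. Knapsack cover inequalities, and the device of separating only those that the rounding needs, are due to Carr et al.~\cite{CFLP}. Bansal and Batra~\cite{BB} treat capacities through one covering requirement per threshold, and the summation in Lemma~\ref{feasible} follows that idea. Sampling followed by repair is the standard method of alteration; see~\cite{S01}. Turning an LP solution into a multiset and thinning it comes from~\cite{V10,CGKS}. Our count of windows is a shallow cell complexity bound in the sense of~\cite{CGKS}, and Section~\ref{sec:iterate} adapts their repeated thinning. What we add is the reduction of all of GSP to windows, and the charging of a window to its cheapest segment. The former removes the case split and the multi-cover problems. The latter lets one uniform sample replace the quasi-uniform sampling theorem.

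\medskip
{\em Organization:}
Section~\ref{sec:lp} sets up the LP, and Section~\ref{sec:reduce} turns its solution into an instance of the window problem. Section~\ref{sec:hit} solves that instance and completes the proof of Theorem~\ref{main}. Section~\ref{sec:iterate}, which is not needed for Theorem~\ref{main}, proves the sharper bounds.

\section{The LP Formulation for GSP}\label{sec:lp}

It is enough to choose a deadline for each job, because of the following classical fact~\cite{Horn}.

\begin{lemma}\label{edf}
Let $d_j\ge r_j$ be deadlines. Suppose that $p(\{j: r_j\ge s,\ d_j\le t\})\le t-s$ for each release time $s$ and each deadline $t\ge s$. Then the earliest-deadline-first schedule meets every deadline.
\end{lemma}
\begin{proof}
Suppose a job misses its deadline $t$. Take the least $s\le t$ such that throughout $[s,t)$ the machine runs jobs with deadline at most $t$. These jobs and the late job were released at or after $s$, since otherwise $s$ could be decreased. Their total size exceeds $t-s$. So the hypothesis fails for their earliest release time and $t$.
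\end{proof}

Some optimal schedule never idles while work is waiting, and so finishes each $j$ by time $r_j+nP$. Round $f_j$ up to the nearest number of the form $2^i-1$, $i\ge0$, and call the result $g_j$. Then $f_j\le g_j\le 2f_j$, and on the integers of $[r_j,r_j+nP]$ the function $g_j$ has $O(\log nPW)$ steps. Let $T_j$ consist of the last time in each step, and let $T=\bigcup_jT_j$. Moving each optimal completion time to the end of its step gives deadlines $d^*_j\in T_j$ that can be met and that satisfy $\sum_jg_j(d_j^*)\le2\,\OPT$.

The LP chooses a distribution on $T_j$ for each job:
\begin{equation}\label{dist}
y_{jd}\ge0\quad(d\in T_j),\qquad \sum_{d\in T_j}y_{jd}=1 .
\end{equation}
Its objective is $g(y)=\sum_{j,d}g_j(d)\,y_{jd}$. Write $x_j(t)=\sum_{d>t}y_{jd}$. A {\em pair} $(s,t)$ will always consist of a release time $s$ and a time $t\in T$ with $t\ge s$. For every pair, and every set $A$ of jobs released at or after $s$ such that $D=p(A)-(t-s)$ is positive, the LP has the knapsack cover inequality
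\begin{equation}\label{kc}
\sum_{j\in A}\min(p_j,D)\,x_j(t)\ \ge\ D .
\end{equation}
The deadlines $d^*_j$ satisfy it. Indeed, the jobs of $A$ with $d_j^*\le t$ fit into $[s,t)$, so the others have total size at least $D$, and this stays true when each size is capped at $D$.

Given $y$, define the {\em base deadline} $b_j$ to be the first $d\in T_j$ with $x_j(d)\le1/12$. Then $\sum_{d\ge b_j}y_{jd}>1/12$, and therefore
\begin{equation}\label{base}
\sum_j g_j(b_j)\le 12\,g(y).
\end{equation}
Put
\[
A(s,t)=\{j: r_j\ge s,\ b_j\le t\},\qquad D(s,t)=p(A(s,t))-(t-s),
\]
and call a pair {\em overloaded} if $D(s,t)>0$. An overloaded pair has $t-s<nP$, so there are at most $n^2P$ of them.

\begin{lemma}\label{lp}
In polynomial time one can find $y$ with $g(y)\le2\,\OPT$ that satisfies (\ref{dist}), and satisfies (\ref{kc}) with $A=A(s,t)$ for each of its overloaded pairs.
\end{lemma}
\begin{proof}
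Given a separation oracle, the ellipsoid method finds a point in a rational polytope or reports that it is empty, in time polynomial in the dimension and the bit length of one constraint~\cite{GLS}. For an integer $B$, run it on (\ref{dist}), (\ref{kc}) and $g(y)\le B$. At a query point $y$, test (\ref{dist}), the budget, and the at most $n|T|$ inequalities named in the lemma. Return a violated inequality if there is one, and otherwise stop and accept $y$. For every $B\ge2\,\OPT$ the polytope is nonempty, so the run ends with an acceptable point. Binary search therefore finds a successful run with $B\le2\,\OPT$.
\end{proof}

\section{The Reduction from GSP to the Window Problem}\label{sec:reduce}

Fix $y$ from Lemma~\ref{lp}. For each overloaded pair, we must postpone beyond $t$ some jobs of $A(s,t)$ with total size at least $D(s,t)$. We show that a few random extensions per job offer enough choices (Lemma~\ref{draw}), and that any hitting set takes enough of them (Lemma~\ref{feasible}). This gives the following.

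\begin{thm}\label{red}
Let $k\ge\log_2(2n^2P)$ be an integer. In expected time polynomial in $k$, $n$, $\log P$ and $\log W$, one can build an instance of the window problem with this $k$, with $L\le1+\log_2P$, and with $\Ex[c(U)]\le48k\,\OPT$, such that every hitting set $H$ yields a schedule of cost at most $24\,\OPT+c(H)$.
\end{thm}

{\em Definition of the Reduction:}
Each job $j$ makes $k$ trials, and all trials are independent. A trial creates at most one segment: for each $d\in T_j$ with $d>b_j$, it creates the segment $[b_j,d)$ of cost $g_j(d)$ with probability $12y_{jd}$. These probabilities sum to $12x_j(b_j)\le1$. The {\em size} $q_u$ of a segment $u$ of job $j$ is $p_j$ rounded down to a power of two.

Let $U$ be the set of all segments created. Order them by the release times of their jobs, keeping the segments of each job together. For each integer $i$ with $0\le i\le\log_2P$, the segments of size at least $2^i$ form a layer.

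Let $U(s,t)$ be the set of segments that contain $t$ and belong to jobs released at or after $s$. All such jobs lie in $A(s,t)$. We draw $U$ afresh until every overloaded pair satisfies
\begin{equation}\label{rich}
\sum_{u\in U(s,t)}\min(q_u,D)\ \ge\ 3kD,\qquad\text{where } D=D(s,t).
\end{equation}

\begin{lemma}\label{draw}
Each draw succeeds with probability at least $1/2$.
\end{lemma}
\begin{proof}
Fix an overloaded pair, and let $X$ be the left side of (\ref{rich}) divided by $D$. It is a sum of independent variables in $[0,1]$, one for each trial. A trial of a job $j\in A(s,t)$ creates a segment containing $t$ with probability $12x_j(t)$, and that segment has size at least $p_j/2$. So (\ref{kc}) gives $\Ex[X]\ge6k$. The Chernoff bound $\Pr[X<\Ex[X]/2]\le e^{-\Ex[X]/8}$ now gives $\Pr[X<3k]\le e^{-3k/4}\le2^{-k}\le 1/(2n^2P)$. Take a union bound over the overloaded pairs.
\end{proof}

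Given a hitting set $H$, let $d_j$ be the latest right endpoint among the segments of job $j$ in $H$. If there are none, let $d_j=b_j$.

\begin{lemma}\label{feasible}
The deadlines $d_j$ satisfy the hypothesis of Lemma~\ref{edf}.
\end{lemma}
\begin{proof}
Fix a pair $(s,t)$. Let $D=D(s,t)$ and $E=\{j\in A(s,t):d_j>t\}$. The jobs with $r_j\ge s$ and $d_j\le t$ are exactly those of $A(s,t)\setminus E$. So we must show that $p(E)\ge D$, and we may assume $D>0$.

For $z=1,\dots,D$, let $m_z$ count the segments of $U(s,t)$ of size at least $z$, and let $e_z$ count the jobs of $E$ of size at least $z$. These $m_z$ segments form a suffix of a list at time $t$. Delete from this suffix the segments of jobs in $E$. This deletes at most $e_z$ blocks, each of at most $k$ consecutive entries, and leaves at most $e_z+1$ runs. No run contains a segment of $H$, since the job of such a segment would be in $E$. As $H$ meets every window, each run has fewer than $k$ entries. Hence $m_z\le k(2e_z+1)$. Summing over $z$ and using (\ref{rich}),
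\[
3kD\ \le\sum_{u\in U(s,t)}\min(q_u,D)\ =\ \sum_{z=1}^Dm_z\ \le\ 2k\sum_{z=1}^De_z+kD\ \le\ 2k\,p(E)+kD .
\]
Thus $p(E)\ge D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{red}]
One draw has expected cost at most $12k\,g(y)\le24k\,\OPT$. By Lemma~\ref{draw}, at most two draws are needed in expectation, and conditioning on success at most doubles the expected cost. By Lemmas~\ref{edf} and~\ref{feasible}, earliest-deadline-first meets the deadlines $d_j$. By (\ref{base}), its cost is at most $\sum_jg_j(d_j)\le\sum_jg_j(b_j)+c(H)\le24\,\OPT+c(H)$.
\end{proof}

\section{Hitting the Windows}\label{sec:hit}

We first bound the cost of repairing every window separately, and then use a sample to make repairs rare. The {\em price} of a window is the cost of its cheapest segment. Windows are sets, so a window that occurs in many lists is counted once.

\begin{lemma}\label{sweep}
For any $V\subseteq U$ and any $k\ge1$, the prices of the $k$-windows of $V$ sum to at most $2kL\,c(V)$.
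\end{lemma}
\begin{proof}
We claim that any set $V'$ of segments has at most $2kL|V'|$ windows. Fix a layer and sweep time from left to right, updating the list one segment at a time. The list starts empty, and each segment is inserted at most once and deleted at most once. A window created by an insertion contains the inserted segment. A window created by a deletion contains both former neighbors of the deleted segment. So each update creates at most $k$ windows. Summing over the layers proves the claim.

For $\theta\ge0$, let $V_\theta=\{u\in V:c(u)>\theta\}$. A window of $V$ with price above $\theta$ lies inside $V_\theta$. Its entries stay consecutive when the segments outside $V_\theta$ are removed, so it is a window of $V_\theta$. Thus at most $2kL|V_\theta|$ windows of $V$ have price above $\theta$, and the sum of all prices is at most
\[
\int_0^\infty 2kL\,|V_\theta|\,d\theta=2kL\,c(V).\qedhere
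\]
\end{proof}

The sweep also enumerates the windows in polynomial time.

\begin{lemma}\label{hit}
Let $a=\lceil\ln(2k^2L)\rceil$. A hitting set of expected cost at most $(a+1)\,c(U)/k$ can be found in polynomial time.
\end{lemma}
\begin{proof}
Pick each segment independently with probability $\min(1,a/k)$. Then add the cheapest segment of every window that the sample missed. The sample has expected cost at most $a\,c(U)/k$. A window is missed with probability at most $e^{-a}\le1/(2k^2L)$, so by Lemma~\ref{sweep} the additions have expected cost at most $c(U)/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{red} with $k=\lceil\log_2(2n^2P)\rceil$, and then Lemma~\ref{hit}. The schedule has expected cost at most $(24+48(a+1))\,\OPT$. Since $k$ and $L$ are $O(\log nP)$, we have $a=O(\log\log nP)$.
\end{proof}

\section{Removing the Dependence on $n$}\label{sec:iterate}

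The number of jobs enters the ratio only through the value of $k$ in Lemma~\ref{hit}. Thinning $U$ gradually, as in~\cite{CGKS}, removes this dependence and gives the other two bounds of~\cite{BP10,BP14}.

\begin{thm}\label{sharp}
The ratio in Theorem~\ref{main} can be improved to $O(\log\log P)$, and to $O(1)$ if all release times are equal.
\end{thm}

Let $\lambda$ be the least positive integer with $e^{\lambda/54}\ge36\lambda L$, so that $\lambda=O(\log 2L)$. Put $k_h=\lambda(3^h-2^h)$ for $h\ge1$.

\begin{lemma}\label{iterate}
If $k=k_m$ for some $m\ge1$, then a hitting set of expected cost at most $4\lambda\,c(U)/k$ can be found in polynomial time.
\end{lemma}
\begin{proof}
Start with $U_m=U$. For $h=m,m-1,\dots,2$, form $U_{h-1}$ by keeping each segment of $U_h$ independently with probability $1/3$, and buy the cheapest segment of every $k_h$-window of $U_h$ that keeps fewer than $k_{h-1}$ of its segments. At the end, buy all of $U_1$. Every $k_h$-window of $U_h$ with $h\ge2$ contains either a bought segment or a $k_{h-1}$-window of $U_{h-1}$. By induction on $h$, the bought segments form a hitting set.

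A $k_h$-window keeps $k_h/3=k_{h-1}+\lambda2^h/6$ segments on average. By Hoeffding's inequality, it keeps fewer than $k_{h-1}$ with probability at most
\[
\exp\bigl(-2(\lambda2^h/6)^2/k_h\bigr)\le\exp\bigl(-\lambda(4/3)^h/18\bigr)\le e^{-\lambda h/54}.
\]
Also $\Ex[c(U_h)]=3^{h-m}c(U)$. So by Lemma~\ref{sweep}, the expected cost of round $h$ is at most
\[
e^{-\lambda h/54}\cdot2k_hL\cdot3^{h-m}c(U)\ \le\ \bigl(18\lambda Le^{-\lambda/54}\bigr)^h\,3^{-m}c(U)\ \le\ 2^{-h}3^{-m}c(U).
\]
Adding these costs to $\Ex[c(U_1)]=3\cdot3^{-m}c(U)$ gives at most $4\cdot3^{-m}c(U)\le4\lambda\,c(U)/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
In Theorem~\ref{red}, take $k$ to be the least $k_m$ that is at least $\log_2(2n^2P)$. Since $k_{h+1}\le5k_h$, we have $k=O(\lambda+\log nP)$. Lemma~\ref{iterate} then gives the ratio $24+192\lambda=O(\log2L)$, which is $O(\log\log P)$.

If all release times are equal, order the segments by size instead, again keeping those of each job together, and use $U$ as the only layer. The reduction relied on the order and the layers only in Lemma~\ref{feasible}, where it needed the segments of $U(s,t)$ of size at least $z$ to form a suffix of a list, with each job's segments consecutive. This still holds. Now $L=1$, so the ratio is $O(1)$.
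\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ARW}
A.~Armbruster, L.~Rohwedder and A.~Wiese.
A $(2+\varepsilon)$-approximation algorithm for the general scheduling problem in quasipolynomial time.
arXiv:2511.16536, 2025.

\bibitem{BB}
N.~Bansal and J.~Batra.
Non-uniform geometric set cover and scheduling on multiple machines.
In {\em SODA}, 2021. arXiv:1907.05473.

\bibitem{BP10}
N.~Bansal and K.~Pruhs.
The geometry of scheduling.
In {\em FOCS}, 2010. arXiv:1008.4889.

\bibitem{BP12}
N.~Bansal and K.~Pruhs.
Weighted geometric set multi-cover via quasi-uniform sampling.
In {\em ESA}, 2012.

\bibitem{BP14}
N.~Bansal and K.~Pruhs.
The geometry of scheduling.
{\em SIAM Journal on Computing}, 43(5), 2014.

\bibitem{BBF}
A.~Bar-Noy, R.~Bar-Yehuda, A.~Freund, J.~Naor and B.~Schieber.
A unified approach to approximating resource allocation and scheduling.
{\em Journal of the ACM}, 48(5), 2001.

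\bibitem{CFLP}
R.~Carr, L.~Fleischer, V.~Leung and C.~Phillips.
Strengthening integrality gaps for capacitated network design and covering problems.
In {\em SODA}, 2000.

\bibitem{CGK}
D.~Chakrabarty, E.~Grant and J.~K\"onemann.
On column-restricted and priority covering integer programs.
In {\em IPCO}, 2010.

\bibitem{CGKS}
T.~M. Chan, E.~Grant, J.~K\"onemann and M.~Sharpe.
Weighted capacitated, priority, and geometric set cover via improved quasi-uniform sampling.
In {\em SODA}, 2012.

\bibitem{CMSV}
M.~Cheung, J.~Mestre, D.~B. Shmoys and J.~Verschae.
A primal-dual approximation algorithm for min-sum single-machine scheduling problems.
{\em SIAM Journal on Discrete Mathematics}, 31(2), 2017. arXiv:1612.03339.

\bibitem{GLS}
M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver.
{\em Geometric Algorithms and Combinatorial Optimization}, Chapter~6.
Springer, 1988.

\bibitem{Horn}
W.~A. Horn.
Some simple scheduling algorithms.
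{\em Naval Research Logistics Quarterly}, 21(1), 1974.

\bibitem{S01}
A.~Srinivasan.
New approaches to covering and packing problems.
In {\em SODA}, 2001.

\bibitem{V10}
K.~Varadarajan.
Weighted geometric set cover via quasi-uniform sampling.
In {\em STOC}, 2010.

\end{thebibliography}

\end{document}
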